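\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bE}{\mathbf E}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bU}{\mathbf U}
\newcommand{\bC}{\mathbf C}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Forbidden Subalgebras for Distributivity in Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characterization of distributive lattices by the absence of $\mathbf M_3$ and $\mathbf N_5$ is extended to all skew lattices. The forbidden subalgebras are these two lattices, two explicit families of skew chains, and a family of skew lattices with six $\DD$-classes that is parametrized by antilattices. Under one-sided symmetry, or under either distributive law, the last family reduces to four algebras of order $9$. In general no such reduction is possible: there are continuum many minimal nondistributive skew lattices, $N^{(1/2+o(1))N}$ of them have order at most $N$, and no complete list of forbidden subalgebras is irredundant.
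\end{abstract}

\maketitle

\section{Introduction}

By the classical theorem of Dedekind and Birkhoff \cite{Bi}, a lattice is distributive exactly when it contains neither the diamond $\mathbf M_3$ nor the pentagon $\mathbf N_5$. We prove the corresponding theorem for \emph{skew lattices}. These are the algebras $(S;\wedge,\vee)$ in which both operations are associative and idempotent and
\begin{equation}\label{abs}
x\wedge(x\vee y)=x=(y\vee x)\wedge x,\qquad x\vee(x\wedge y)=x=(y\wedge x)\vee x .
\end{equation}
Such an algebra is called \emph{distributive} when it obeys the two laws
\begin{align}
x\wedge(y\vee z)\wedge x&=(x\wedge y\wedge x)\vee(x\wedge z\wedge x),\label{md}\\
x\vee(y\wedge z)\vee x&=(x\vee y\vee x)\wedge(x\vee z\vee x).\label{jd}
\end{align}
Spinks \cite{Sp} found four skew lattices of order $9$ that obey just one of them. He also showed that the laws are equivalent under \emph{symmetry}, the condition that two elements commute under $\wedge$ if and only if they commute under $\vee$. (See also \cite{CV} and \cite[Theorem 5.2.3]{Le20}.)

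The closest earlier work is that of Kinyon, Leech and Pita Costa \cite{KLP}. They study two necessary conditions for distributivity. A skew lattice is \emph{quasi-distributive} if its maximal lattice image is distributive, and \emph{linearly distributive} if its totally preordered subalgebras are distributive. Their main theorem says that for symmetric skew lattices the two conditions together are sufficient. Without symmetry they obtain a criterion by adding two further identities.

Less has been known about forbidden subalgebras. Quasi-distributivity amounts to the absence of $\mathbf M_3$ and $\mathbf N_5$ \cite[Theorem 3.2]{CKLS}. Kinyon and Leech \cite{KL} found the skew chains $\bX_n$ whose absence characterizes categorical skew lattices, a class containing the linearly distributive ones. A further nondistributive skew chain $\bU_2$ appears in \cite{KLP}. Leech \cite[Section 5.6]{Le20} extends it to a family $\bU_n$, and shows by a twisted example that the resulting list is still incomplete, even for linear distributivity. Beyond skew chains there are Spinks' algebras, and a computer search reported in \cite{KLP} meets new obstructions at order $14$.

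Here the list is completed. The \emph{mirror image} of a skew lattice is obtained by reversing both operations. Theorem \ref{main} states that \emph{a skew lattice is distributive if and only if it contains none of the following algebras and none of their mirror images:}
\begin{itemize}
\item[(I)] $\mathbf M_3$ and $\mathbf N_5$;
\item[(II)] the skew chains $\bX_n$, for $2\le n\le\omega$;
\item[(III)] the skew chains $\bU_{m,n}$, for $1\le m\le\omega$ and $2\le n\le\omega$;
\item[(IV)] the skew lattices $\bW(\bE)$, for $\bE$ an unbalanced antilattice.
\end{itemize}
An antilattice is a set with two rectangular band operations, and it is unbalanced if Green's relation $\RR$ is different for the two. Family (I) accounts for quasi-distributivity, and families (II) and (III) for linear distributivity. So the absence of (IV) is exactly the hypothesis that should replace symmetry in the theorem of \cite{KLP}.

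After some background in Section \ref{back}, we treat skew chains in Section \ref{chains} by means of graph coverings. Section \ref{anti} constructs $\bW(\bE)$ and proves the main theorem. It also gives a sharp form of Spinks' theorem: one distributive law implies the other precisely in the absence of his algebras of order $9$ (Corollary \ref{spinks}). Section \ref{minimal} asks whether (IV) can be replaced by a list as short as (II) and (III), and the answer is no. The minimal nondistributive skew lattices number $2^{\aleph_0}$, their finite members grow superexponentially, and every complete list has a superfluous member (Theorems \ref{count} and \ref{nobasis}).

\section{Background}\label{back}

Proofs of the facts recalled here can be found in \cite{Le89}, \cite{Le93} and \cite{Le20}. Write $x\succeq y$ if $y\wedge x\wedge y=y$, and $x\ge y$ if $x\wedge y=y=y\wedge x$. The first relation is a preorder and the second is a partial order contained in it. The equivalence $\DD$ determined by $\succeq$ is a congruence, and $\bS/\DD$ is the maximal lattice image of $\bS$. If $\bS/\DD$ is a chain, $\bS$ is a \emph{skew chain}. We often use the fact that
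\begin{equation}\label{eq}
x\le y\ \text{ and }\ x\mathrel{\DD}y\quad\text{imply}\quad x=y .
\end{equation}
Every interval $[u,v]$ of the partial order is a subalgebra, in which $u$ and $v$ are alone in their $\DD$-classes.

A skew lattice is \emph{left-handed} if $x\wedge y\wedge x=x\wedge y$ and $x\vee y\vee x=y\vee x$ hold in it, and \emph{right-handed} if its mirror image $\bS^{\op}$ is left-handed. Every $\bS$ has a left-handed image $\bS/\RR$ and a right-handed image $\bS/\LL$, and $\bS$ is their fibered product over $\bS/\DD$. Hence an identity holds in $\bS$ if and only if it holds in both images.

The \emph{dual} $\bS^*$ has the operations $x\wedge^*y=y\vee x$ and $x\vee^*y=y\wedge x$. Dualizing reverses the order, preserves left-handedness, and interchanges \eqref{md} with \eqref{jd}. Passing to the mirror image preserves each of these two laws.

In a left-handed skew lattice, \eqref{md} reads
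\begin{equation}\label{mdl}
x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z),
\end{equation}
and the following rules hold:
\begin{gather}
x\preceq y\ \Longrightarrow\ x\wedge y=x\ \text{ and }\ x\vee y=y;\label{triv}\\
x\wedge y\le x\quad\text{and}\quad y\le x\vee y;\label{below}\\
y\le z\ \Longrightarrow\ x\wedge y\le x\wedge z\ \text{ and }\ y\vee x\le z\vee x.\label{mono}
\end{gather}

Let $A>B$ be $\DD$-classes of a left-handed skew lattice. The \emph{$A$-cosets} $A\wedge b$ partition $B$, and the \emph{$B$-cosets} $a\vee B$ partition $A$. Two elements $b,b'\in B$ share an $A$-coset if and only if $a\wedge b=a\wedge b'$ for one, equivalently every, $a\in A$; the dual statement holds in $A$. The element $a\wedge b$ is the only member of $A\wedge b$ below $a$, and $a\vee b$ is the only member of $a\vee B$ above $b$. Thus $\ge$ restricts to a bijection between any $B$-coset in $A$ and any $A$-coset in $B$.

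The next lemma reduces our problem to the left-handed case. For skew chains the argument is in \cite{KL}.

\begin{lemma}\label{lift}
Let $\bT$ be a subalgebra of $\bS/\RR$ or of $\bS/\LL$. Suppose that $L=\bT/\DD$ is finite and that its Hasse diagram becomes a forest when the top and bottom are deleted. Then $\bT$ embeds in $\bS$.
\end{lemma}

\begin{proof}
Say $\bT$ lies in $\bS/\RR$, and regard $L$ as a sublattice of $\bS/\DD$. In $\bS/\LL$ choose elements $0\le 1$ in the bottom and top classes of $L$. If $s\in[0,1]$ and $b$ lies in a class of $L$ below that of $s$, then $0\vee(s\wedge b\wedge s)\vee 0$ lies in $[0,s]$ and in the class of $b$. The dual remark applies to classes above that of $s$. Working outward from a root in each tree, we therefore obtain an order-preserving section $\sigma\colon L\to\bS/\LL$.

Now $\sigma(A\wedge B)\le\sigma(A)\wedge\sigma(B)$, and equality follows from \eqref{eq}. Joins are preserved likewise. So $t\mapsto(t,\sigma(\DD_t))$ embeds $\bT$ in the fibered product $\bS$.
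\end{proof}

\section{Coverings and Linear Distributivity}\label{chains}

For left-handed skew lattices, linear distributivity is governed by the condition
\begin{equation}\label{L}
a\succeq b\succeq c\ \Longrightarrow\ a\wedge(b\vee c)=(a\wedge b)\vee(a\wedge c).
\end{equation}
This equality is automatic if $a\mathrel{\DD}b$ or $b\mathrel{\DD}c$. It is also automatic if $a$ is a greatest or $c$ a least element of the algebra. The following lemma is essentially in \cite[Section 3]{KLP}.

\begin{lemma}\label{retract}
Let $\bS$ be left-handed. If \eqref{L} holds, then for each $a$ the map $s\mapsto a\wedge s$ is an endomorphism of the subalgebra $\{s\mid s\preceq a\}$. Moreover, $\bS$ is linearly distributive if and only if both $\bS$ and $\bS^*$ satisfy \eqref{L}.
\end{lemma}

\begin{proof}
Meets are preserved by left-handedness. Given $y,z\preceq a$, put $w=z\vee y$. Then $y\le w$, $w\vee z=y\vee z$ and $a\succeq w\succeq z$. By \eqref{L} and \eqref{mono},
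\[
a\wedge(y\vee z)=(a\wedge w)\vee(a\wedge z)\ge(a\wedge y)\vee(a\wedge z),
\]
and \eqref{eq} gives equality. In a skew chain, either $x\succeq y,z$, or else both sides of \eqref{mdl} equal $x$ by \eqref{eq}. So \eqref{L} implies \eqref{mdl} in every totally preordered subalgebra. Duality gives the other law, and the converse is clear.
\end{proof}

For $2\le n\le\omega$, the left-handed skew chain $\bX_n$ of \cite{KL} has classes
\[
A=\{a_1,a_2\}\ >\ B=\{b_k\mid k\in\Z/2n\Z\}\ >\ C=\{c_1,c_2\},
\]
with $k\in\Z$ when $n=\omega$. Its order is given by $a_1>b_k>c_1$ for odd $k$ and $a_2>b_k>c_2$ for even $k$. The $A$-cosets in $B$ are the pairs $\{b_{2k-1},b_{2k}\}$, and the $C$-cosets in $B$ are the pairs $\{b_{2k},b_{2k+1}\}$. It is isomorphic to its dual. It violates \eqref{L}, since $a_1\wedge(b_1\vee c_2)=b_{-1}$ while $(a_1\wedge b_1)\vee(a_1\wedge c_2)=b_1$.

\begin{theorem}[{\cite[Theorems 2.3 and 3.3]{KL}}]\label{cat}
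A left-handed skew lattice contains no $\bX_n$ with $2\le n\le\omega$ if and only if it satisfies
\begin{equation}\label{C}
a\succeq b\ge c\ \Longrightarrow\ (a\wedge b)\vee c=(a\vee c)\wedge b ,
\end{equation}
and this holds if and only if it satisfies the dual of \eqref{C}.
\end{theorem}

These are the left-handed \emph{categorical} skew lattices. To describe their skew chains, let $K_{I,J}$ be the complete bipartite graph on nonempty sets $I$ and $J$. A \emph{covering} of $K_{I,J}$ is a nonempty bipartite graph whose two sides carry labels from $I$ and from $J$, such that each vertex has exactly one neighbor with each label of the opposite side. Each edge then has a label in $I\times J$.

Given two coverings $H$ and $\Gamma$, let $A$ and $C$ be the $I$-side and the $J$-side of $H$. Let $B$ be the set of pairs $(h,g)$, where $h$ is an edge of $H$ and $g$ is an edge of $\Gamma$ with the same label. For $b=(h,g)$, denote by $\xi(b)\in A$ and $\eta(b)\in C$ the ends of $h$, and by $q(b)$ and $p(b)$ the $I$-end and the $J$-end of $g$. The pair $(\xi(b),p(b))$ determines $b$ and may be prescribed freely, and the same is true of $(\eta(b),q(b))$.

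Preorder the disjoint union of these sets by $A>B>C$. Define the operations by \eqref{triv} together with the following rules:
\begin{itemize}
\item $a\vee b=\xi(b)$ and $b\wedge c=\eta(b)$;
\item $a\wedge b$ is the element $b'$ with $\xi(b')=a$ and $p(b')=p(b)$;
\item $b\vee c$ is the element $b'$ with $\eta(b')=c$ and $q(b')=q(b)$;
\item $a\wedge c$ is the neighbor of $a$ having the label of $c$;
\item $a\vee c$ is the neighbor of $c$ having the label of $a$.
\end{itemize}
Call the resulting algebra $\bC(H,\Gamma)$. Interchanging $I$ and $J$ yields its dual.

\begin{lemma}\label{CHG}
$\bC(H,\Gamma)$ is a left-handed skew chain. Let $b=(h,g)$ have label $(i,j)$, and let $a\in A$ and $c\in C$ have labels $i'$ and $j'$. Then \eqref{L} fails at $(a,b,c)$ if and only if $i\ne i'$, $j\ne j'$, and $g$ lies on no $4$-cycle of $\Gamma$ with labels $i,j,i',j'$.
\end{lemma}

\begin{proof}
Compare $(s\wedge t)\wedge u$ with $s\wedge(t\wedge u)$. They agree by \eqref{triv} if $s\preceq t,u$, or if $t\preceq s,u$. Suppose $u\prec s\preceq t$. If $s\in B$, both equal $\eta(s)$. If $s\in A$, they agree because $t\wedge u$ has the same $p$-value as $u$ (for $u\in B$) or the same label (for $u\in C$). The remaining case is $\eta(a\wedge b)=a\wedge\eta(b)$, where both sides are the neighbor of $a$ with label $j$.

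The law $s\wedge(s\vee t)=s$ and left-handedness follow from \eqref{triv}. The law $(s\vee t)\wedge t=t$ is read off from the rules. The other axioms follow by duality.

Both sides of \eqref{L} have as first coordinate the edge of $H$ joining $a$ to $a\wedge c$. Their second coordinates are reached from $g$ by passing through adjacent edges of $\Gamma$ with labels
\[
(i,j)\to(i,j')\to(i',j')\qquad\text{and}\qquad(i,j)\to(i',j)\to(i',j'),
\]
respectively. If $i=i'$ or $j=j'$, the results coincide. Otherwise they coincide exactly when the two routes close up to a $4$-cycle.
\end{proof}

\begin{example}
The connected coverings of the $4$-cycle $K_{2,2}$ are the cycles $Z_n$ of length $4n$ and the two-way infinite path $Z_\omega$. Put
\[
\bU_{m,n}=\bC(Z_m,Z_n)\qquad(1\le m\le\omega,\ 2\le n\le\omega).
\]
This algebra is isomorphic to its dual, violates \eqref{L}, and has order $4m(n+1)$. The algebras $\bU_{1,n}$ are the $\bU_n$ of \cite{KLP} and \cite{Le20}. By Theorem \ref{linear} below, the twisted algebra of order $24$ in \cite[Example 5.6.6]{Le20} is $\bU_{2,2}$ up to mirror image.
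\end{example}

\begin{proposition}\label{rep}
In a left-handed categorical skew lattice, any elements $a_0\succ b_0\succ c_0$ lie in a subalgebra isomorphic to some $\bC(H,\Gamma)$.
\end{proposition}

\begin{proof}
Let $B$ be the $\DD$-class of $b_0$, and put $A=a_0\vee B$ and $C=B\wedge c_0$. If $a=a_0\vee b$ and $c=b'\wedge c_0$, then
\[
a\wedge c=(a\wedge b')\wedge c_0\in C\quad\text{and}\quad a\vee c=a_0\vee(b\vee c)\in A .
\]
Hence $A\cup B\cup C$ is a subalgebra, and we work inside it. Each $b\in B$ lies below a unique element $\xi(b)=a\vee b$ of $A$ and above a unique element $\eta(b)=b\wedge c$ of $C$. Here $a\in A$ and $c\in C$ are arbitrary.

Let $I$ be the set of $C$-cosets in $A$, and $J$ the set of $A$-cosets in $C$. Label each element of $A\cup C$ by its coset, and join $a$ to $c$ when $a>c$. This gives a covering $H$ of $K_{I,J}$.

The vertices of $\Gamma$ will be the cosets $q(b)=b\vee C$ and $p(b)=A\wedge b$ in $B$, two cosets of opposite kinds being joined when they meet. Give $q(b)$ the label of $\xi(b)$, and $p(b)$ the label of $\eta(b)$. This is well defined, because $\xi(b\vee c)=\xi(b)\vee c$ and $\eta(a\wedge b)=a\wedge\eta(b)$.

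Since $\xi$ maps $p(b)$ bijectively onto $A$, the vertex $p(b)$ has a neighbor with each label in $I$. To see that this neighbor is unique, let $b'\in p(b)$ and suppose that $a'=\xi(b')$ has the same label as $\xi(b)$. With $c=\eta(b)$ we have $b'=a'\wedge b$ and $a'\vee c=\xi(b)\vee c=\xi(b)$. So \eqref{C} gives
\[
b'\vee c=(a'\wedge b)\vee c=\xi(b)\wedge b=b ,
\]
whence $q(b')=q(b)$. The dual argument applies to the vertices $q(b)$. Thus $\Gamma$ is a covering.

Send $b$ to the pair consisting of the edge $\{\xi(b),\eta(b)\}$ of $H$ and the edge $\{q(b),p(b)\}$ of $\Gamma$. In $B$, just as in $\bC(H,\Gamma)$, the values $\xi(b)$ and $p(b)$ determine $b$ and can be prescribed freely. So this map is a bijection onto the middle class of $\bC(H,\Gamma)$. The operations agree by the description of cosets in Section \ref{back}.
\end{proof}

\begin{theorem}\label{linear}
A skew lattice is linearly distributive if and only if it contains no algebra from {\rm(II)} or {\rm(III)} and no mirror image of one. A left-handed skew lattice is linearly distributive if and only if it satisfies \eqref{L}.
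\end{theorem}

\begin{proof}
The listed algebras are nondistributive skew chains. Suppose that $\bS$ is left-handed, violates \eqref{L}, and contains no $\bX_n$. By Theorem \ref{cat} and Proposition \ref{rep}, the violation occurs in a subalgebra $\bC(H,\Gamma)$. Take $g,i,i',j,j'$ as in Lemma \ref{CHG}, and delete from $H$ and $\Gamma$ all vertices with other labels. The component of $g$ in what remains of $\Gamma$ is some $Z_n$ with $n\ge2$. Any component of what remains of $H$ is some $Z_m$. These two components define a subalgebra $\bU_{m,n}$.

So a left-handed skew lattice satisfies \eqref{L} if and only if it omits (II) and (III). These algebras are self-dual, so Lemma \ref{retract} gives both assertions in the left-handed case. In general, a nondistributive skew chain in $\bS$ has a nondistributive left- or right-handed image, and Lemma \ref{lift} finishes the proof.
\end{proof}

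\section{From Antilattices to Distributive Skew Lattices}\label{anti}

An \emph{antilattice} $\bE=(E;\cdot,*)$ is a nonempty set with two rectangular band operations; no law connects them. These algebras have been studied in connection with quasilattices, magic squares and Latin squares \cite{Le05}, \cite{CKLP}, \cite{CKP}. To give one is to give two bijections
\[
(p,\xi)\colon E\to P\times X,\qquad(q,\eta)\colon E\to Q\times Y .
\]
We view $E$ as the edge set of a bipartite multigraph. The edge $e$ has left end $p(e)$, right end $q(e)$, and two colors $\xi(e)$ and $\eta(e)$.

For $x\in X$, let $e\cdot x$ be the edge at $p(e)$ with color $x$. For $y\in Y$, let $e*y$ be the edge at $q(e)$ with color $y$. The band operations are $e\cdot f=e\cdot\xi(f)$ and $e*f=e*\eta(f)$. The kernels of $p,\xi,q,\eta$ are the Green's relations of the two bands, so embeddings preserve and reflect them. Put
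\[
\alpha=\ker p,\qquad\beta=\ker q .
\]
We call $\bE$ \emph{balanced} if $\alpha=\beta$, and \emph{unbalanced} otherwise. Interchanging the two operations gives an antilattice $\bE^*$.

Let $\widehat E=\{\hat e\mid e\in E\}$ be a second copy of $E$. The algebra $\bW(\bE)$ is the disjoint union of six classes, ordered as the product of a $2$-element and a $3$-element chain:
\begin{center}
\begin{tikzpicture}[scale=.75]
\node (o) at (0,0) {$\{0\}$};
\node (e) at (-1.3,1) {$E$};
\node (x) at (-2.6,2) {$X$};
\node (y) at (1.3,1) {$Y$};
\node (d) at (0,2) {$\widehat E$};
\node (t) at (-1.3,3) {$\{1\}$};
\draw (o)--(e)--(x)--(t)--(d)--(y)--(o);
\draw (e)--(d);
\end{tikzpicture}
\end{center}
We impose \eqref{triv} and put $1\wedge s=s=s\vee0$. A meet is $0$ when the meet of the classes is $\{0\}$, and a join is $1$ when the join of the classes is $\{1\}$. The remaining outcomes, for $e,f\in E$, $x\in X$ and $y\in Y$, are
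\begin{equation}\label{table}
\begin{aligned}
x\wedge e=x\wedge\hat e&=e\cdot x, &\qquad \hat e\vee y=e\vee y&=\widehat{e*y},\\
\hat e\wedge f=\hat e\wedge x&=e, & \hat f\vee e=y\vee e&=\hat e,\\
\hat e\wedge y&=\eta(e), & x\vee e&=\xi(e).
\end{aligned}
\end{equation}
The symmetry between the columns shows that $\bW(\bE)^*\cong\bW(\bE^*)$.

\begin{lemma}\label{W}
Let $\bE$ be an antilattice.
\begin{itemize}
\item[(i)] $\bW(\bE)$ is a left-handed skew lattice that is quasi-distributive and linearly distributive.
\item[(ii)] Its subalgebras that meet all six classes are the algebras $\bW(\bT)$, for $\bT$ a subalgebra of $\bE$.
\item[(iii)] An embedding $\bW(\bE')\to\bW(\bE)$ restricts to an embedding $\bE'\to\bE$, which is onto if the given embedding is.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both operations respect the lattice of classes. To check that $\wedge$ is associative, we may assume that no factor is $1$ and that the product is not in $\{0\}$. If the first factor lies in the class of the product, both bracketings return it. If the first factor is $\hat e$ and the product lies in $E$ or $Y$, both return $e$ or $\eta(e)$, respectively. In the remaining case the first factor is some $x\in X$ and the product lies in $E$. Let $e$ or $\hat e$ be the first factor outside $X$. Both bracketings return $e\cdot x$, since $(e\cdot x')\cdot x=e\cdot x$.

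The law $s\wedge(s\vee t)=s$ and left-handedness follow from \eqref{triv}. The nontrivial cases of $(s\vee t)\wedge t=t$ are
\[
\xi(e)\wedge e=e,\qquad\hat e\wedge e=e,\qquad\widehat{e*y}\wedge y=y .
\]
Duality gives the other axioms. The lattice of classes is distributive, and any chain of three classes includes $\{0\}$ or $\{1\}$. So \eqref{L} holds and Theorem \ref{linear} applies.

(ii) For any $x\in X$ and $y\in Y$ we have
\begin{equation}\label{terms}
e\cdot f=(x\vee f)\wedge e,\qquad e*f=\bigl(e\vee((y\vee f)\wedge y)\bigr)\wedge e .
\end{equation}
Thus a subalgebra meeting all classes meets $E$ in a subalgebra $\bT$. By \eqref{table} it meets $\widehat E$, $X$ and $Y$ in $\widehat T$, $\xi(T)$ and $\eta(T)$; here we use $x=\xi(x\wedge e)$ and its dual. The converse is clear.

(iii) An embedding induces an automorphism of the lattice of classes, which must be the identity. Now apply \eqref{terms}.
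\end{proof}

The next proposition is the central step. Linear distributivity lets us shrink the top and bottom classes to single points, and an antilattice then emerges from the cosets.

\begin{proposition}\label{key}
Let $\bS$ be left-handed, quasi-distributive and linearly distributive. If $\bS$ violates \eqref{md}, then it contains some $\bW(\bE)$ with $\beta\not\subseteq\alpha$.
\end{proposition}

\begin{proof}
Suppose that \eqref{mdl} fails at $(x,y,z)$.

1) \emph{Reduction to six classes.} Put $w=z\vee y$ and $e=w\wedge x$. Then $e\le w$, $y\le w$, $w\vee z=y\vee z$ and $x\wedge e=x\wedge w$. By \eqref{mono},
\[
x\wedge(e\vee z)\le x\wedge(y\vee z),\qquad(x\wedge e)\vee(x\wedge z)\ge(x\wedge y)\vee(x\wedge z).
\]
By quasi-distributivity all four terms are $\DD$-related to $e$, so both inequalities are equalities. Hence \eqref{mdl} fails at $(x,e,z)$, where $x\succeq e\succeq x\wedge z$. The classes of
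\[
x\wedge z,\quad e,\quad x,\quad z,\quad e\vee z,\quad x\vee z
\]
form a homomorphic image of the six-element lattice pictured above. Let $\bS'$ be their union.

2) \emph{Shrinking the top and bottom.} Put $0=x\wedge z$ and $1=z\vee x$, so that $0\le x\le1$. By Lemma \ref{retract} and its dual,
\[
r(s)=(1\wedge s)\vee0
\]
is an endomorphism of $\bS'$. It preserves each $\DD$-class and retracts $\bS'$ onto $S'\cap[0,1]$. By \eqref{below} and \eqref{mono}, both $x\wedge(e\vee z)$ and $(x\wedge e)\vee(x\wedge z)$ lie in $[0,x]$, so $r$ fixes them. With $x_0=x$, $e_0=r(e)$ and $y_0=r(z)$, we obtain
\begin{equation}\label{fail}
x_0\wedge(e_0\vee y_0)\ne x_0\wedge e_0 .
\end{equation}
Both sides lie in $[0,x_0]$ and in the class of $e_0$. So $0\prec e_0\prec x_0$ by \eqref{eq}. Clearly also $y_0\ne0$. Every nontrivial congruence of the six-element lattice collapses one of the three corresponding covering pairs, so the six classes are distinct.

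From now on we work in $S'\cap[0,1]$. Put $d_0=e_0\vee y_0$, and denote the classes of $e_0,x_0,y_0,d_0$ by $\bar E,\bar X,\bar Y,\bar D$. From \eqref{mono} and \eqref{eq} we get the following two rules, which are instances of the orthogonality of cosets in \cite{Le93}.
\begin{itemize}
\item[(a)] If one of $s,t$ is in $\bar X$ and the other in $\bar D$, and $s\ge f\in\bar E$, then $t\wedge s=t\wedge f$.
\item[(b)] If one of $s,t$ is in $\bar Y$ and the other in $\bar E$, and $s\le d\in\bar D$, then $s\vee t=d\vee t$.
\end{itemize}

3) \emph{The antilattice.} Take the cosets $E=\bar D\wedge e_0$ and $\widehat E=d_0\vee\bar E$, and let $e\mapsto\hat e=d_0\vee e$ be the bijection between them. Thus $\hat e\wedge f=e$ and $\hat f\vee e=\hat e$ for all $e,f\in E$. Define on $E$ the maps
\[
p(e)=x_0\wedge e,\qquad\xi(e)=x_0\vee e,\qquad q(e)=\hat e\vee y_0,\qquad\eta(e)=\hat e\wedge y_0 ,
\]
and let $P,X,Q,Y$ be their images.

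Let $e\in E$ and $x=\xi(f)\in X$, and put $g=x\wedge e$. Both $f$ and $g$ lie below $x$. So (a) gives $d_0\wedge g=d_0\wedge x=d_0\wedge f$, and hence $g\in E$. Since $x$ lies in the coset $x_0\vee\bar E$ and above $g$, we have $\xi(g)=x$. Also $p(g)=p(e)$. No other element has these two properties, because the $\bar X$-coset of $e$ has only one member below $x$. Therefore $(p,\xi)\colon E\to P\times X$ is a bijection and $x\wedge e=e\cdot x$. Furthermore $x\vee e=x_0\vee f\vee e=\xi(e)$, and (a) gives
\[
x\wedge\hat e=x\wedge e,\qquad\hat e\wedge x=\hat e\wedge f=e .
\]

Dually, let $y=\eta(f)\in Y$ and put $d=\hat e\vee y$. Both $d$ and $\hat f$ lie above $y$. So (b) gives $d\vee e_0=y\vee e_0=\hat f\vee e_0$, and hence $d=\hat g$ for some $g\in E$. As before, $g$ is the only element with $\eta(g)=y$ and $q(g)=q(e)$. Therefore $(q,\eta)$ is a bijection and $\hat e\vee y=\widehat{e*y}$. Furthermore $\hat e\wedge y=\hat e\wedge\hat f\wedge y_0=\eta(e)$, and (b) gives
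\[
e\vee y=\hat e\vee y,\qquad y\vee e=\hat f\vee e=\hat e .
\]

This verifies all of \eqref{table}. So $\{0,1\}\cup E\cup\widehat E\cup X\cup Y$ is a subalgebra isomorphic to $\bW(\bE)$.

4) \emph{The imbalance.} We have $e_0\in E$, and $d_0=\hat f$ for some $f\in E$. By (b),
\[
q(e_0)=e_0\vee y_0=d_0=d_0\vee y_0=q(f).
\]
By (a) and \eqref{fail}, $p(f)=x_0\wedge d_0\ne x_0\wedge e_0=p(e_0)$. Thus $(e_0,f)\in\beta\setminus\alpha$.
\end{proof}

\begin{corollary}\label{Wdist}
$\bW(\bE)$ satisfies \eqref{md} if and only if $\beta\subseteq\alpha$. It satisfies \eqref{jd} if and only if $\alpha\subseteq\beta$.
\end{corollary}

\begin{proof}
At $(x,e,y)$, the law \eqref{mdl} reads $(e*y)\cdot x=e\cdot x$, that is, $p(e*y)=p(e)$. As $y$ varies, $e*y$ runs through the $\beta$-class of $e$. So \eqref{md} implies $\beta\subseteq\alpha$. The converse follows from Proposition \ref{key} and Lemma \ref{W}. The second assertion is dual to the first.
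\end{proof}

\begin{theorem}\label{main}
Let $\bS$ be any skew lattice.
\begin{itemize}
\item[(i)] $\bS$ satisfies \eqref{md} if and only if neither $\bS$ nor $\bS^{\op}$ contains an algebra from {\rm(I)--(III)} or an algebra $\bW(\bE)$ with $\beta\not\subseteq\alpha$.
\item[(ii)] $\bS$ satisfies \eqref{jd} if and only if neither $\bS$ nor $\bS^{\op}$ contains an algebra from {\rm(I)--(III)} or an algebra $\bW(\bE)$ with $\alpha\not\subseteq\beta$.
\item[(iii)] $\bS$ is distributive if and only if neither $\bS$ nor $\bS^{\op}$ contains an algebra from {\rm(I)--(IV)}.
\end{itemize}
In each part it suffices to consider antilattices generated by two elements.
\end{theorem}

\begin{proof}
Every algebra listed in (i) violates \eqref{md}. Conversely, suppose that $\bS$ violates \eqref{md} and that $\bS$ and $\bS^{\op}$ omit (I)--(III). Replacing $\bS$ by $\bS^{\op}$ if necessary, we may assume that $\bS/\RR$ violates \eqref{md}. By Lemma \ref{lift}, $\bS/\RR$ omits (I)--(III). So it is quasi-distributive by \cite[Theorem 3.2]{CKLS} and linearly distributive by Theorem \ref{linear}. By Proposition \ref{key} it contains some $\bW(\bE)$ with $\beta\not\subseteq\alpha$, and Lemma \ref{lift} embeds this algebra in $\bS$. Finally, $\bE$ may be replaced by the subalgebra generated by a pair in $\beta\setminus\alpha$.

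This proves (i). Part (ii) is its dual, and (iii) combines the two.
\end{proof}

\begin{example}
Let $\mathbf 2$ be the antilattice consisting of two edges with a common right end and different left ends. Then $\bS_9=\bW(\mathbf 2)$ has order $9$ and satisfies \eqref{jd} but not \eqref{md}. It is the algebra tabulated in \cite[Section 5]{KLP}. Spinks' four algebras are $\bS_9$, $\bS_9^*$ and their mirror images.
\end{example}

\begin{lemma}\label{two}
If $\alpha\subsetneq\beta$, then $\bE$ contains $\mathbf 2$.
\end{lemma}

\begin{proof}
Take $(e,f)\in\beta\setminus\alpha$ and put $g=f\cdot e$. Then $p(g)=p(f)\ne p(e)$, and $q(g)=q(f)=q(e)$ because $\alpha\subseteq\beta$. Since also $\xi(g)=\xi(e)$, the set $\{e,g\}$ is closed under both operations.
\end{proof}

\begin{corollary}\label{spinks}
A skew lattice satisfying \eqref{jd} satisfies \eqref{md} if and only if it contains neither $\bS_9$ nor $\bS_9^{\op}$. The dual statement also holds.
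\end{corollary}

\begin{proof}
If \eqref{jd} holds and \eqref{md} fails, Theorem \ref{main} provides, up to mirror image, a subalgebra $\bW(\bE)$ with $\alpha\subsetneq\beta$. Apply Lemma \ref{two}. The converse is clear.
\end{proof}

A skew lattice is \emph{upper symmetric} if $x\wedge y=y\wedge x$ implies $x\vee y=y\vee x$, and \emph{lower symmetric} if the reverse implication holds. The two additional identities in the criterion of \cite{KLP} are
\begin{equation}\label{emcc}
x\wedge\bigl((y\wedge x\wedge y)\vee z\vee y\vee z\vee(y\wedge x\wedge y)\bigr)\wedge x=x\wedge(y\vee z\vee y)\wedge x
\end{equation}
and its dual.

\begin{corollary}\label{tame}
Suppose that $\bS$ is upper symmetric or lower symmetric, or that it satisfies one of \eqref{md}, \eqref{jd}, \eqref{emcc} and the dual of \eqref{emcc}. Then $\bS$ is distributive if and only if it contains none of
\[
\mathbf M_3,\quad\mathbf N_5,\quad\bX_n,\quad\bU_{m,n},\quad\bS_9,\quad\bS_9^*
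\]
and none of their mirror images. If $\bS$ is symmetric, $\bS_9$ and $\bS_9^*$ may be dropped.
\end{corollary}

\begin{proof}
Each hypothesis passes to subalgebras and mirror images. In $\bW(\bE)$ we have $e\wedge y=0=y\wedge e$. So upper symmetry forces $e*y=e$ for all $e$ and $y$, which makes $\beta$ the identity relation. With $z=e$, the identity \eqref{emcc} reads $e\cdot x=(e*y)\cdot x$, which forces $\beta\subseteq\alpha$. By these remarks, their duals and Corollary \ref{Wdist}, each hypothesis makes $\alpha$ and $\beta$ comparable, and symmetry makes them equal. Now apply Theorem \ref{main}, together with Lemma \ref{two} and its dual.
\end{proof}

The symmetric case recovers the main theorem of \cite{KLP}. Results obtained there by computer can be read off in the same way. For instance, the law of \emph{simple cancellation} says that $x\vee z\vee x=y\vee z\vee y$ and $x\wedge z\wedge x=y\wedge z\wedge y$ imply $x=y$. It excludes (I), and in $\bW(\bE)$ it forces $|X|=|Y|=1$, which excludes (IV). So under this law, linear distributivity implies distributivity.

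\section{Minimal Nondistributive Skew Lattices}\label{minimal}

A nondistributive skew lattice is \emph{minimal} if its proper subalgebras are all distributive. An unbalanced antilattice is \emph{critical} if its proper subalgebras are all balanced.

\begin{theorem}\label{min}
Up to isomorphism and mirror image, the minimal nondistributive skew lattices are the algebras in {\rm(I)--(III)} and the algebras $\bW(\bE)$ with $\bE$ critical. Different parameters, and nonisomorphic antilattices, give nonisomorphic algebras.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, every minimal algebra occurs in (I)--(IV) up to mirror image. The lattices in (I) are minimal.

A nondistributive subalgebra of $\bX_n$ violates \eqref{L}. So it meets all three classes and has no greatest or least element, and therefore contains $A$ and $C$. A nondistributive subalgebra of $\bU_{m,n}$ contains elements of $A$ with both labels and elements of $C$ with both labels, by Lemma \ref{CHG}. It is then closed under taking neighbors in the connected graph $Z_m$, so it too contains $A$ and $C$. In either case the subalgebra meets $B$ in a nonempty union of $A$-cosets that is also a union of $C$-cosets. The only such set is $B$, so these algebras are minimal.

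By Proposition \ref{key} and its dual, a nondistributive subalgebra of $\bW(\bE)$ meets all six classes. By Lemma \ref{W} and Corollary \ref{Wdist}, it is $\bW(\bT)$ for an unbalanced subalgebra $\bT$ of $\bE$. Thus $\bW(\bE)$ is minimal if and only if $\bE$ is critical.

Each element of $A$ lies above one element of $C$ in $\bX_n$, and above two in $\bU_{m,n}$. The parameters are recovered from $|A|$ and the number of $A$-cosets in $B$. For (IV), use Lemma \ref{W}(iii).
\end{proof}

In particular, no algebra can be dropped from the list in Corollary \ref{tame}, since each is minimal and satisfies one of the hypotheses. The next result agrees with the computer search reported in \cite{KLP}.

\begin{corollary}
The orders of the finite minimal nondistributive skew lattices are $5$, $9$ and the even numbers from $8$ on. Those of the form $\bW(\bE)$ and of order less than $18$ are $\bS_9$, $\bS_9^*$ and a single algebra of order $14$.
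\end{corollary}

\begin{proof}
The algebra $\bX_n$ has order $2n+4$, and $\bU_{m,n}$ has even order at least $12$. The critical antilattices of order $2$ are $\mathbf 2$ and $\mathbf 2^*$.

Let $\bE$ be finite and critical with $|E|>2$. Two distinct edges with the same left end and the same $\eta$-color would form a copy of $\mathbf 2^*$. Hence $|X|\le|Y|$, and dually $|Y|\le|X|$. Write $|X|=|Y|=k$ and $|P|=|Q|=l$. Then $k,l\ge2$ because $\alpha\ne\beta$, and $\bW(\bE)$ has order $2k(l+1)+2$.

This is less than $18$ only for $k=l=2$. In that case $\alpha$ and $\beta$ are two of the three pairings of a four-element set, and $\ker\xi$ and $\ker\eta$ must both be the third. This antilattice is critical: its only proper subalgebras with more than one element are the two color classes, and they are balanced.
\end{proof}

We now construct many critical antilattices. Let $R$ be $\Z$, or $\Z/\ell\Z$ for an odd prime $\ell$. Color the edge $(i,j)$ of $K=K_{R,R}$ by
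\[
\xi(i,j)=i+j,\qquad\eta(i,j)=i-j .
\]
This gives an antilattice $\bE(K)$ on $R^2$, in the spirit of the constructions from finite planes in \cite{Le05}. Its operations are
\[
(i,j)\cdot(i',j')=(i,\ i'+j'-i),\qquad(i,j)*(i',j')=(i'-j'+j,\ j),
\]
and translations are automorphisms.

For a covering $\Gamma$ of $K$, let $\pi$ assign to each edge its label. Pulling back the two colorings makes the edge set of $\Gamma$ an unbalanced antilattice $\bE(\Gamma)$, and makes $\pi$ a homomorphism onto $\bE(K)$. Since $2$ is not a zero divisor in $R$,
\begin{equation}\label{fiber}
\ker\pi=\ker\xi\cap\ker\eta .
\end{equation}

\begin{lemma}\label{square}
A subalgebra $\bT$ of $\bE(\Gamma)$ is unbalanced if and only if $|\pi(T)|>1$. In that case, for each $z\in\pi(T)$ there is a nonzero $g\in R$ such that $\pi(T)$ contains $z+\{0,g\}^2$ and all the points $z+(0,2kg)$, $k=0,1,2,\dots$
\end{lemma}

\begin{proof}
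An unbalanced subalgebra contains two distinct edges with a common end, and their labels differ. Conversely, let $|\pi(T)|>1$. After a translation we may take $z$ to be $o=(0,0)$. Put $G=\{t\mid(0,t)\in\pi(T)\}$.

If $o\ne(i,j)\in\pi(T)$, then $o\cdot(i,j)=(0,i+j)$ and $o\cdot((i,j)*o)=(0,2j)$. So $G$ has a nonzero element $g$. For any $t\in G$, the set $\pi(T)$ contains
\[
o*(0,t)=(-t,0),\qquad o\cdot(-t,0)=(0,-t),\qquad o*(0,-t)=(t,0).
\]
It therefore contains $(g,0)$ and $(0,g)*o=(g,g)$. It also contains $o\cdot((0,g)*(t,0))=(0,t+2g)$, so $G$ is closed under adding $2g$.

Finally, if $e,f\in T$ have labels $o$ and $(0,g)$, then $e$ and $e\cdot f$ have the same left end and different right ends. So $\bT$ is unbalanced.
\end{proof}

\begin{proposition}\label{covers}
Let $R=\Z/\ell\Z$. For every connected covering $\Gamma$ of $K$, the antilattice $\bE(\Gamma)$ is critical. At most $(\ell!)^2$ inequivalent coverings give the same antilattice up to isomorphism.
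\end{proposition}

\begin{proof}
Let $\bT$ be an unbalanced subalgebra. By Lemma \ref{square}, $\pi(T)$ contains all edges of $K$ at some left vertex. So all colors of both kinds occur in $T$. Then $T$ contains, with any edge, all edges adjacent to it, and by connectedness it is everything.

An isomorphism $\bE(\Gamma)\to\bE(\Gamma')$ is an isomorphism of graphs that respects the sides. By \eqref{fiber} it induces a permutation of the edges of $K$. Two edges of $K$ share a left (right) end exactly when they have lifts that do, so this permutation is a side-preserving automorphism of $K$. Hence $\Gamma'$ is equivalent to the covering obtained from $\Gamma$ by relabeling with one of these $(\ell!)^2$ automorphisms.
\end{proof}

\begin{theorem}\label{count}
Up to isomorphism there are exactly $2^{\aleph_0}$ minimal nondistributive skew lattices. The number $f(N)$ of those of order at most $N$ satisfies
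\[
f(N)=N^{(1/2+o(1))N}\qquad(N\to\infty).
\]
\end{theorem}

\begin{proof}
A critical antilattice is generated by two elements. So all minimal algebras are countable, and there are at most $2^{\aleph_0}$ of them. The fundamental group of $K_{\ell,\ell}$ is free of rank $r=(\ell-1)^2$, and the connected coverings correspond to its conjugacy classes of subgroups. There are $2^{\aleph_0}$ such classes, already for $\ell=3$. Theorem \ref{min} and Proposition \ref{covers} give the first assertion.

An antilattice of order $k$ is determined by two factorizations of $k$ and a bijection $P\times X\to Q\times Y$. So there are at most $k^2\,k!$ of them. Since $|W(\bE)|>2|E|$,
\[
f(N)\le O(N^2)+2\sum_{k\le N/2}k^2\,k!\le N^{(1/2+o(1))N}.
\]

For the lower bound, fix $\ell$. Connected $d$-sheeted coverings of $K_{\ell,\ell}$ correspond to transitive $r$-tuples of permutations of $d$ points, up to simultaneous conjugation. Taking the first permutation to be a fixed $d$-cycle shows that there are at least $(d!)^{r-2}$ of them. Each gives a minimal algebra of order $2\ell^2d+2\ell+2$. With $d=\lfloor(N-2\ell-2)/2\ell^2\rfloor$ we get $f(N)\ge(d!)^{r-2}/(\ell!)^2$, and so
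\[
\liminf_{N\to\infty}\frac{\log f(N)}{N\log N}\ge\frac{(\ell-1)^2-2}{2\ell^2}.
\]
Now let $\ell\to\infty$.
\end{proof}

Call a class of nondistributive skew lattices a \emph{complete list} if every nondistributive skew lattice contains a copy of one of its members. A complete list must include every minimal algebra. So it has at least $2^{\aleph_0}$ nonisomorphic members, and the list in Theorem \ref{main}, with two-generated antilattices, attains this bound.

We have not enumerated the critical antilattices. By Proposition \ref{covers}, doing so would include classifying, up to finite ambiguity, the conjugacy classes of subgroups of a free group of rank $4$. For finite skew lattices the minimal algebras are of course enough to detect nondistributivity. Our last result shows that in general they are not, and that no irredundant list can take their place.

\begin{theorem}\label{nobasis}
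There is a countable nondistributive skew lattice with no minimal nondistributive subalgebra. Moreover, every complete list has two nonisomorphic members one of which embeds in the other. In particular, no complete list is irredundant.
\end{theorem}

\begin{proof}
Let $R=\Z$. Choose distinct primes $\ell_z$ for $z\in\Z^2$, and let $w_z$ generate the summand indexed by $z$ in $V=\bigoplus_z\Z/\ell_z\Z$. Define a covering $\Gamma$ of $K$ by the usual voltage construction \cite{GT}. Each side of $\Gamma$ is a copy of $\Z\times V$. For $z=(i,j)$ and $v\in V$, an edge with label $z$ joins the left vertex $(i,v)$ to the right vertex $(j,v+w_z)$.

For a $4$-cycle $\Sigma=\{i,i'\}\times\{j,j'\}$ of $K$, the alternating sum of its four elements $w_z$ has order $\ell(\Sigma)=\prod_{z\in\Sigma}\ell_z$. Hence every component of $\pi^{-1}(\Sigma)$ is a cycle of length $4\ell(\Sigma)$. This length determines $\Sigma$.

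We claim that \emph{every unbalanced subalgebra $\bT$ of $\bE(\Gamma)$ has an unbalanced subalgebra $\bT'$ in which $\bT$ does not embed}. Take $z$ and $g$ as in Lemma \ref{square}, and put
\[
\Sigma=z+\{0,g\}^2,\qquad T'=T\cap\pi^{-1}(z+2g\Z^2).
\]
The operations of $\bE(K)$ are affine over $\Z$, so $T'$ is a subalgebra. It is unbalanced, because $\pi(T')$ contains $z$ and $z+(0,2g)$.

If $e,f\in T$ and the edges $\pi(e)$ and $\pi(f)$ share a left end, then $e\cdot f$ is the lift of $\pi(f)$ at the left end of $e$. The same holds on the right with $e*f$. Since $\Sigma\subseteq\pi(T)$, it follows that $T$ contains an entire component $Z$ of $\pi^{-1}(\Sigma)$.

Suppose that $\varphi\colon\bT\to\bT'$ is an embedding. It preserves and reflects $\alpha$, $\beta$ and, by \eqref{fiber}, $\ker\pi$. So $\varphi(Z)$ is a cycle of length $4\ell(\Sigma)$ along which four distinct labels repeat periodically. These labels form a $4$-cycle $\Sigma'\subseteq\pi(T')$, and $\varphi(Z)$ is a component of $\pi^{-1}(\Sigma')$. Comparing lengths gives $\Sigma'=\Sigma$. This is impossible, because $\Sigma\not\subseteq z+2g\Z^2$. The claim is proved.

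The nondistributive subalgebras of $\bW(\bE(\Gamma))$ are the algebras $\bW(\bT)$ with $\bT$ unbalanced, and by the claim none of them is minimal. Given a complete list, some member $\mathbf F$ is isomorphic to such a $\bW(\bT)$. Some member $\mathbf F'$ embeds in the corresponding $\bW(\bT')$, and hence in $\mathbf F$. If $\mathbf F'\cong\mathbf F$, then $\bW(\bT)$ would embed in $\bW(\bT')$, contrary to the claim and Lemma \ref{W}(iii). Thus $\mathbf F'\not\cong\mathbf F$, and the list remains complete when all copies of $\mathbf F$ are removed.
\end{proof}

\end{document}
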